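\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\wb}{\overline{w}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\imm}{\looparrowright}

\begin{document}

\title{Double point surfaces via Whitney's formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asadi-Golmankhaneh and Eccles showed that odd Euler characteristic occurs
among the double point surfaces of immersions $M^{k+2}\imm\R^{2k+2}$
precisely when $k\equiv1\bmod4$ or $k+1$ is a power of $2$. We give a short
proof of their theorem.

The Euler characteristic is calculated modulo $2$ on the surface itself,
using determinant line bundles and Whitney's double point formulae. No
infinite loop spaces, homology operations or bordism theory are needed.
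\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed smooth manifold and let $f\colon M\imm\R^{n+k}$ be a
self-transverse immersion, where $k\geq1$. Then
\[\tD=\{\,(x,y)\in M\times M\mid x\neq y,\ f(x)=f(y)\,\}\]
is a closed manifold of dimension $n-k$, and so is its quotient $\Delta$, the
set of unordered pairs $\{x,y\}$. We call $\Delta$ the \emph{double point
manifold} of $f$. One would like to know which bordism classes contain such a
manifold.

For $n=k$ the question goes back to Whitney \cite{whi44}. For $n=k+2$ the
manifold $\Delta$ is a surface, and its bordism class is the parity of its
Euler characteristic $\chi(\Delta)$. Sz\H{u}cs \cite{szu93} studied this case
geometrically and found examples of odd Euler characteristic for
$k\equiv1\bmod4$. His assertion that no other $k$ is possible was corrected by
Asadi-Golmankhaneh and Eccles \cite{ae00}, who obtained the complete answer.

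\begin{theorem}[\cite{ae00}]\label{main}
Let $k\geq1$. Some closed manifold $M^{k+2}$ has a self-transverse immersion in
$\R^{2k+2}$ with $\chi(\Delta)$ odd if and only if $k\equiv1\bmod4$ or $k+1$
is a power of $2$.
\end{theorem}

Their proof analyses the spherical classes in the homology of
$\Omega^\infty\Sigma^\infty MO(k)$, and draws on Brown's embedding theorem
\cite{bro71} and Cohen's solution of the immersion conjecture \cite{coh85}.
The proof given here uses only textbook facts about characteristic classes and
Stiefel manifolds, together with Hirsch's immersion theorem for the examples.

The idea is as follows. If $\nu$ is the normal bundle of $f$, the normal space
of $\Delta$ at $\{x,y\}$ is $\nu_x\oplus\nu_y$. The determinant of such a sum
is insensitive to the order of the summands when they have even dimension.
Over $\R$, this observation calculates $w_1(\Delta)$ for even $k$. Over $\C$,
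it calculates $w_2(\Delta)$ for $k\equiv3\bmod4$, once $\nu$ has been made
orientable by adding its determinant line bundle. The error introduced by this
line bundle is the number of double points of an orientable hypersurface of
$M$, and a formula of Whitney shows that this number is even.

Section~2 collects the tools. Sections~3, 4 and~5 treat even $k$,
$k\equiv1\bmod4$ and $k\equiv3\bmod4$, and Theorem~\ref{main} is the
combination of Theorems~\ref{even}, \ref{one} and~\ref{three}. Section~6
relates the argument to earlier work.

\section{Stiefel--Whitney classes on the double point manifold}

Cohomology has $\Z/2$ coefficients, and $z[M]$ is the value of a class $z$ on
the fundamental class of $M$. The normal Stiefel--Whitney classes of $M$ are
written $\wb_i$, so that $\wb_i=w_i(\nu)$. On a closed surface $S$ we have
$z^2=w_1(S)z$ for all $z\in H^1S$, and
\[w_1(S)^2[S]=w_2(S)[S]\equiv\chi(S)\bmod2.\]

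Let $\pi\colon\tD\to\Delta$ be the double covering, and define
$p\colon\tD\to M$ by $p(x,y)=x$. A vector bundle $\xi$ over $M$ gives a bundle
$D\xi$ over $\Delta$ whose fibre at $\{x,y\}$ is $\xi_x\oplus\xi_y$. By
self-transversality, $D\nu$ is the normal bundle of the immersion
$\{x,y\}\mapsto f(x)$ of $\Delta$ in $\R^{n+k}$. Thus
\begin{equation}\label{normal}
T\Delta\oplus D\nu\quad\text{is trivial.}
\end{equation}

We begin with Whitney's two formulae \cite{whi41,whi44} (see also
\cite{her81}), which have a common proof.

\begin{lemma}\label{whitney}
Let $f\colon M^n\imm\R^{n+k}$ be self-transverse.

{\rm(a)} For $z\in H^{n-k}M$ we have $(p^*z)[\tD]=z\,\wb_k[M]$.

{\rm(b)} If $n=k$ is even, $M$ is oriented and the Euler number of $\nu$ is
zero, then the finite set $\Delta$ has an even number of points.
\end{lemma}

\begin{proof}
Choose a normal vector field $v$ transverse to the zero section. Its zero set
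$Z$ is Poincar\'e dual to $\wb_k$. For small $\epsilon>0$ define
$F\colon M\times M\to\R^{n+k}$ by
\[F(x,y)=f(x)-f(y)-\epsilon v(y).\]
Near the diagonal a non-zero chord $f(x)-f(y)$ is almost tangent to $M$, so
the zeros of $F$ there are the points $(y,y)$ with $y\in Z$. The remaining
zeros form a slightly displaced copy of $\tD$. All these zeros are regular,
and $F^{-1}(0)$ bounds the preimage of a generic ray. Projecting to $M$ shows
that $p_*[\tD]=[Z]$, which is (a).

In (b), count the zeros of $F$ with signs. The total is zero, and $Z$
contributes the Euler number up to sign, which is also zero. Since $n$ is
even, the points $(x,y)$ and $(y,x)$ of $\tD$ have the same sign. So $\Delta$
has as many positive points as negative ones.
\end{proof}

From now on $n=k+2$. The next lemma is the determinant calculation described
in the introduction.

\begin{lemma}\label{det}
Let $\xi$ be a real vector bundle over $M$.

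{\rm(a)} If the rank of $\xi$ is even then, for all $z\in H^1\Delta$,
\[z\,w_1(D\xi)[\Delta]=(\pi^*z)\,p^*w_1(\xi)[\tD].\]

{\rm(b)} If $\xi$ is orientable and its rank is divisible by $4$, then $D\xi$
is orientable and
\[w_2(D\xi)[\Delta]=p^*w_2(\xi)[\tD].\]
\end{lemma}

\begin{proof}
Put $E=p^*\xi$, so that the fibre of $D\xi$ at $\{x,y\}$ is
$E_{(x,y)}\oplus E_{(y,x)}$. In case (b), since $\tD$ is a surface, $E$ is the
sum of an oriented plane bundle and a trivial bundle. It therefore has a
complex structure of even complex rank. This makes $D\xi$ complex, and hence
orientable.

Let $\det$ denote the top exterior power, over $\R$ in case (a) and over $\C$
in case (b). The class $w_1$ of a real bundle, and the class $w_2$ of a
complex bundle, are dual to the zero set of a generic section of $\det$. Take
a generic section $\sigma$ of $\det E$, with zero set $Z$. Because the rank is
even, the product
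\[\sigma(x,y)\wedge\sigma(y,x)\]
is symmetric in $x$ and $y$. So it defines a section of $\det D\xi$, with zero
set $\pi(Z)$.

In case (a), $\pi|_Z$ is an immersed curve with transverse crossings, across
which this section changes sign. Hence $w_1(D\xi)$ is dual to $\pi_*[Z]$. In
case (b), $Z$ is finite and $\pi|_Z$ is injective, so the zeros of this
section are non-degenerate and $w_2(D\xi)$ is dual to $\pi_*[Z]$. The two
formulae follow.
\end{proof}

The powers of $2$ enter through some special cases of the relations found by
Massey \cite{mas60}.

\begin{lemma}\label{massey}
Let $M^{k+2}$ be any closed manifold, where $k\geq1$.

{\rm(a)} If $M$ immerses in $\R^{2k+2}$, then $u^2\wb_k[M]=0$ for all
$u\in H^1M$.

{\rm(b)} If $k$ is odd, then $\wb_{k+1}=0$.

{\rm(c)} If $k$ is odd and $k+1$ is not a power of $2$, then
$\wb_2\wb_k[M]=0$.
\end{lemma}

\begin{proof}
The total Steenrod square $\Sq$ is a ring automorphism. The total Wu class $v$
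satisfies $(\Sq y)[M]=vy[M]$ for all $y$, and $\Sq v=w(M)=\wb^{-1}$
\cite[\S11]{ms74}. Taking $y=v^{-1}\Sq^{-1}z$ gives
\begin{equation}\label{wu}
z\,\wb[M]=(\Sq^{-1}z)[M]\qquad\text{for all }z\in H^*M.
\end{equation}
For a one-dimensional class $u$ we have $\Sq^{-1}u=u+u^2+u^4+\cdots$.

(a) Put $z=u+u^2=\Sq u$ in (\ref{wu}) to get $u^2\wb_k[M]=u\,\wb_{k+1}[M]$.
This vanishes since $\nu$ has rank $k$.

(b) Since $k+2$ is not a power of $2$, (\ref{wu}) gives $u\,\wb_{k+1}[M]=0$
for all $u\in H^1M$. Now apply Poincar\'e duality.

(c) By the splitting principle we may write $\wb_2=\sum_{i<j}u_iu_j$ with each
$u_i$ of dimension one. So $\Sq^{-1}\wb_2$ is concentrated in the dimensions
$2^a+2^b$. The odd number $k+2$ is not of this form, and (\ref{wu}) gives the
result.
\end{proof}

Finally, the examples use Hirsch's theorem in the following form.

\begin{theorem}[{\cite[\S\S5--6]{hir59}}]\label{hirsch}
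If $m>n$, an immersion $M^n\imm\R^{m+q}$ with $q$ everywhere independent
normal vector fields is regularly homotopic to an immersion with image in
$\R^m$.
\end{theorem}

A further small regular homotopy in $\R^m$ makes the resulting immersion
self-transverse.

\section{Case 1: even $k$}

\begin{theorem}\label{even}
If $k$ is even, then $\chi(\Delta)$ is even for every self-transverse
immersion $M^{k+2}\imm\R^{2k+2}$.
\end{theorem}

\begin{proof}
Put $u=w_1(\nu)$. Modulo $2$,
\begin{align*}
\chi(\Delta)&=w_1(\Delta)\,w_1(D\nu)[\Delta]&&\text{by (\ref{normal})}\\
&=w_1(\tD)\,p^*u[\tD]&&\text{by Lemma~\ref{det}(a)}\\
&=(p^*u)^2[\tD]&&\text{since $\tD$ is a surface}\\
&=u^2\wb_k[M]&&\text{by Lemma~\ref{whitney}(a),}
\end{align*}
and this is zero by Lemma~\ref{massey}(a).
\end{proof}

\section{Case 2: $k\equiv1\bmod4$}

\begin{theorem}\label{one}
If $k\equiv1\bmod4$, there is a self-transverse immersion
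$S^{k+2}\imm\R^{2k+2}$ with $\chi(\Delta)$ odd.
\end{theorem}

\begin{proof}
Regard $S^n$ as the unit sphere in $\R^n\times\R$. Whitney's immersion
\[W\colon S^n\imm\C^n,\qquad W(x,s)=(1+is)x,\]
has exactly one double point, $W(0,1)=W(0,-1)$, and it is transverse. This
immersion is Lagrangian, because the Liouville form pulls back to the closed
form $s\,x\cdot dx=-s^2ds$. So multiplication by $i$ identifies $TS^n$ with
the normal bundle. As $n+1=k+3$ is divisible by $4$, quaternion multiplication
supplies two independent vector fields on $S^n$. By Theorem~\ref{hirsch}, $W$
is regularly homotopic to a self-transverse immersion $f$ of $S^n$ in
$\R^{2n-2}=\R^{2k+2}$. Let $\Delta$ be the double point surface of $f$, and
let $\lambda$ be the line bundle associated to $\pi\colon\tD\to\Delta$.

For a generic map $g\colon S^n\to\R^2$, the function $g(x)-g(y)$ on $\tD$
defines a section of $\lambda\oplus\lambda$ transverse to the zero section.
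Its zeros are the double points of the immersion
$(f,g)\colon S^n\imm\R^{2n}$, and these are transverse. Now $(f,g)$ is
regularly homotopic to $(f,0)$, and so to $W$. The parity of the number of
double points is preserved, since those of a generic regular homotopy form a
compact $1$-manifold. Hence $w_1(\lambda)^2[\Delta]=1$.

The normal bundle $\nu$ of $f$ is oriented and has odd rank. So an ordering of
$\{x,y\}$ orients $\nu_x\oplus\nu_y$, and the opposite ordering gives the
opposite orientation. By (\ref{normal}), this means that
$w_1(\Delta)=w_1(D\nu)=w_1(\lambda)$. Therefore $\chi(\Delta)$ is odd.
\end{proof}

\section{Case 3: $k\equiv3\bmod4$}

\begin{theorem}\label{three}
If $k\equiv3\bmod4$, every self-transverse immersion
$f\colon M^{k+2}\imm\R^{2k+2}$ satisfies
\begin{equation}\label{formula}
\chi(\Delta)\equiv\wb_2\wb_k[M]\bmod2.
\end{equation}
The odd value occurs for some $M$ and $f$ if and only if $k+1$ is a power
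of~$2$.
\end{theorem}

Put $L=\det\nu$ and $\xi=\nu\oplus L$. The bundle $\xi$ is orientable of rank
$k+1$, so Lemma~\ref{det}(b) applies to it. We first show that adding $L$ does
no harm.

\begin{lemma}\label{key}
$w_2(DL)[\Delta]=0$.
\end{lemma}

\begin{proof}
A section $s$ of $L$ gives a section $\{x,y\}\mapsto(s(x),s(y))$ of the plane
bundle $DL$. Since $x\neq y$, the values $s(x)$ and $s(y)$ can be varied
independently, so for generic $s$ both sections are transverse to zero. Let
$N^{k+1}\subset M$ be the zero set of $s$. The zeros of the section of $DL$
are exactly the double points of
\[f|_N\colon N^{k+1}\imm\R^{2k+2},\]
and their non-degeneracy says that these double points are transverse. Thus
$w_2(DL)[\Delta]$ is the number of double points of $f|_N$ modulo $2$.

The normal bundle of $N$ in $M$ is $L|_N$, so that of $f|_N$ is $\xi|_N$. In
particular $N$ is orientable. The automorphism $1\oplus(-1)$ of $\nu\oplus L$
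reverses orientation, so the Euler number of $\xi|_N$ equals its own negative
and is zero. Since $k+1$ is even, Lemma~\ref{whitney}(b) shows that $f|_N$ has
an even number of double points.
\end{proof}

To obtain examples we need the following classical consequence of Hirsch's
theorem.

\begin{lemma}\label{exists}
If $k\equiv3\bmod4$, every closed manifold $M^{k+2}$ immerses in $\R^{2k+2}$.
\end{lemma}

\begin{proof}
Embed $M$ in $\R^{2k+2+q}$ with $q$ large. By Theorem~\ref{hirsch} it suffices
to find $q$ independent normal fields, that is, a section of a bundle with
fibre the Stiefel manifold $V=O(k+q)/O(k)$. The $(k+2)$-skeleton of $V$ is
\[\R P^{k+2}/\R P^{k-1}=S^k\cup_2e^{k+1}\cup e^{k+2}.\]
So $V$ is $(k-1)$-connected and $\pi_kV=\Z/2$. The group
$\pi_{k+1}(S^k\cup_2e^{k+1})$ has order $2$, and the top cell kills it, since
$\Sq^2t^k=\binom k2t^{k+2}\neq0$ for the generator $t\in H^1\R P^{k+2}$. Thus
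$\pi_{k+1}V=0$, as in Paechter's tables \cite{pae56}. The only obstruction to
a section is therefore the primary one, which is $\wb_{k+1}$
\cite[\S12]{ms74}. It vanishes by Lemma~\ref{massey}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By (\ref{normal}), the bundle $T\Delta\oplus D\xi=T\Delta\oplus D\nu\oplus DL$
is stably isomorphic to $DL$. Since $D\xi$ is orientable, it follows that
\[w_2(\Delta)+w_2(D\xi)=w_2(DL).\]
Hence, modulo $2$,
\begin{align*}
\chi(\Delta)&=w_2(D\xi)[\Delta]&&\text{by Lemma~\ref{key}}\\
&=p^*w_2(\xi)[\tD]&&\text{by Lemma~\ref{det}(b)}\\
&=(\wb_2+\wb_1^2)\,\wb_k[M]&&\text{by Lemma~\ref{whitney}(a)}\\
&=\wb_2\wb_k[M]&&\text{by Lemma~\ref{massey}(a).}
\end{align*}
This proves (\ref{formula}). If $k+1$ is not a power of $2$, then
$\chi(\Delta)$ is even by Lemma~\ref{massey}(c).

Suppose that $k+1$ is a power of $2$. By Lemma~\ref{exists}, it remains only
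to exhibit a manifold with $\wb_2\wb_k[M]=1$. Take the Milnor hypersurface
\cite{mil65}
\[M=\{\,x_0y_0+x_1y_1+x_2y_2=0\,\}\subset\R P^2\times\R P^{k+1}.\]
It is dual to $a+b$, where $a$ and $b$ generate the cohomology rings of the
two factors. Since $(1+a)^4=(1+b)^{2k+2}=1$, its total normal class is the
restriction of
\begin{align*}
\frac{1+a+b}{(1+a)^3(1+b)^{k+2}}&=(1+a+b)(1+a)(1+b)^k\\
&=1+b^{k+1}+a(a+b)(1+b+\cdots+b^k).
\end{align*}
So $\wb_2=a(a+b)$ and $\wb_k=a(a+b)b^{k-2}$. As $a^3=0$,
\[\wb_2\wb_k[M]=a^2(a+b)^3b^{k-2}[\R P^2\times\R P^{k+1}]
=a^2b^{k+1}[\R P^2\times\R P^{k+1}]=1.\qedhere\]
\end{proof}

\section{Comparison with the earlier proofs}

The division into three cases comes from \cite{ae00}, as do the statements of
Theorems~\ref{even} and~\ref{three}, including formula (\ref{formula}). For
even $k$, that paper determines the primitive classes in
$H_{2k+2}\Omega^\infty\Sigma^\infty MO(k)$ and applies the Nishida relations
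to them. For $k\equiv3\bmod4$ one further class has to be excluded, by a Hopf
invariant argument in a mapping cone. This shows that the parity of
$\chi(\Delta)$ is a bordism invariant of $M$, a fact also stated in
\cite{szu93}. The invariant is then evaluated on products and on a Dold
manifold, with the help of \cite{bro71} and \cite{coh85}.

Here the parity is calculated directly for each immersion, and bordism
invariance is a consequence. The method of \cite{ae00} does yield additional
information, namely the Hurewicz image of the immersion, which we have not
tried to recover.

Theorem~\ref{one} is due to Eccles \cite{ecc95} and is quoted in \cite{ae00}.
The device used to prove it here, comparing the double points of an immersion
in $\R^{2n}$ with those of a projection, is familiar for projections to
$\R^{2n-1}$; see \cite{szu92} and \cite{ss96}. Lemma~\ref{det} is a
low-dimensional instance of the general formulae for characteristic classes of
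direct images under coverings \cite{fm87}. What appears to be new is the
direct route to Theorems~\ref{even} and~\ref{three}, and in particular the use
of $\nu\oplus\det\nu$ together with Lemma~\ref{key}.

\end{document}
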